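\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{question}{Question}

\newcommand{\md}[1]{\:({\rm mod}\ #1)}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}

\title{\bf The smallest partial Steiner triple systems\\ with no embedding of a given order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A partial Steiner triple system of order $u$ can be embedded in a Steiner triple system of any
admissible order $v\geq 2u+1$, but for smaller $v$ this may fail. For all sufficiently large $u$ and
every admissible $v$ with $u\leq v<2u+1$, we determine exactly the least number of triples in a
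partial Steiner triple system of order $u$ that has no embedding of order $v$. It follows that a
system of large order $u$ with $t\geq u/2$ triples has an embedding of every admissible order
$v\geq u+\sqrt{6t-3u}+4$, which is sharp up to the additive constant. This improves theorems of
Horsley and of Nenadov, Sudakov and Wagner.
\end{abstract}

\section{Introduction}

A \emph{partial Steiner triple system of order $u$} is a pair $(U,\A)$ in which $U$ is a set of $u$
points and $\A$ is a family of $3$-subsets of $U$, called \emph{triples}, no two of which share a
pair of points. It is a \emph{Steiner triple system} if every pair of points lies in a triple. By
Kirkman's theorem \cite{Ki}, the possible orders of Steiner triple systems are the integers
congruent to $1$ or $3$ modulo $6$, which we call \emph{admissible}. An \emph{embedding} of $(U,\A)$
is a Steiner triple system $(V,\mathcal{B})$ with $U\subseteq V$ and $\A\subseteq\mathcal{B}$. The
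pairs lying in no triple of $\A$ form a graph on $U$, the \emph{leave} of $(U,\A)$.

Bryant and Horsley settled the existence of embeddings of large order, confirming a conjecture of
Lindner.

\begin{theorem}[\cite{BrHo}]\label{Lindner}
If $v\geq 2u+1$ is admissible, then every partial Steiner triple system of order $u$ has an
embedding of order $v$.
\end{theorem}

Below $2u+1$ the decision problem is NP-complete \cite{Co,BrGuHo}, so one looks for sufficient
conditions, and the simplest is a bound on the number $t$ of triples. Horsley \cite{HoFew} proved
that if $u\geq 62$ and $t\leq\frac{u^2}{50}-\frac{11u}{100}-\frac{116}{75}$, then there are
embeddings of all admissible orders $v\geq\frac{8u+17}{5}$. In the other direction, for
$\frac{u+1}{2}\leq t<\frac16(u^2-5u+16)$ he constructed systems with at most $t$ triples and no
embedding of order at most $u+\sqrt{6t-3u}-1$. Nenadov, Sudakov and Wagner \cite{NSW} showed that
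this has the right order of magnitude: if $u$ is large and $t\leq\eps u^2$ for a small absolute
constant $\eps$, then there is an embedding of order at most $u+63\sqrt t$. An exact answer was
obtained for $v=u$ by De Vas Gunasekara and Horsley \cite{GuHo}, who proved that for large
admissible $u$ the smallest systems with no embedding of order $u$ have $\frac{u-3}{2}$ triples.

Here we give the exact answer for every $v$. For an admissible $v$ with $u\leq v\leq 2u-1$, put
$w=v-u$ and define
$$f(u,v)=\begin{cases}
\frac{1}{24}(v-1)(v-3)+1, & \text{if $v\geq 2u-5$;}\\[2pt]
\frac16(3u+w^2-7), & \text{if $v\leq 2u-7$ and $w\equiv1,5\md6$;}\\[2pt]
\frac16(3u+w^2+9), & \text{if $v\leq 2u-7$ and $w\equiv3\md6$;}\\[2pt]
\frac16(3u+w^2+2w-9), & \text{if $v\leq 2u-7$ and $w\equiv0,4\md6$;}\\[2pt]
\frac16(3u+w^2+2w+1), & \text{if $v\leq 2u-7$ and $w\equiv2\md6$,}
\end{cases}$$
with two exceptions: $f(u,v)$ is one less than the value shown when $w=3$, and when $v=2u-9$ and
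$w\equiv2\md6$.

\begin{theorem}\label{Main}
There is an integer $u_0$ such that the following holds for all $u\geq u_0$ and all admissible $v$
with $u\leq v\leq 2u-1$. Every partial Steiner triple system of order $u$ with fewer than $f(u,v)$
triples has an embedding of order $v$, and some partial Steiner triple system of order $u$ with
exactly $f(u,v)$ triples has none.
\end{theorem}

\begin{corollary}\label{Cor}
A partial Steiner triple system of order $u\geq u_0$ with $t$ triples has an embedding of every
admissible order $v\geq u+\sqrt{\max(6t-3u,0)}+4$.
\end{corollary}

Under the hypothesis on $t$ in \cite{HoFew}, Corollary \ref{Cor} lowers the bound $\frac{8u+17}{5}$
to $(1+\frac{\sqrt3}{5})u\approx1.3464u$, and this coefficient is optimal by the examples just
mentioned. Alternatively, keeping the range $v\geq\frac{8u+17}{5}$, it allows $\frac{3u^2}{50}$
triples. Compared with \cite{NSW}, it replaces $63$ by the optimal constant $\sqrt6$, removes the
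restriction on $t$, and gives every admissible order above the bound. Our proof uses Keevash's
decomposition theorems, so $u_0$ is very large and we have not computed it. For orders
$62\leq u<u_0$ we do not improve on \cite{HoFew}.

The graphs we must decompose can have minimum degree far below three quarters of their order, so
Nash-Williams' conjecture, recently proved by Delcourt and Postle \cite{DePo}, does not apply to
them directly. As in \cite{HoFew}, we aim to remove triangles from the leave so that its maximum
degree drops to at most $w$ while at least $\frac12w(u-w+1)$ edges remain; Bryant \cite{Br} showed
that this must be possible if an embedding exists. From \cite{NSW} and \cite{GuHo} we take the idea
of first covering all the edges at a small set of troublesome vertices. The main new steps are to do
this under the exact bound on $t$ (Lemma \ref{local}), and to solve the fractional problem by a
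weighting that favours vertices of low degree (Lemma \ref{frac}).

\section{Background and Notation}

Graphs are simple. We write $e(G)$ for the number of edges of $G$, $\Delta(G)$ for its maximum
degree, $N_G(x)$ for the neighbourhood of $x$, and $G[S]$ for the subgraph induced by $S$. The join
$L\vee K_W$ is obtained from a graph $L$ by adding a set $W$ of new vertices, each adjacent to all
other vertices. We write $L\vee K_w$ when only $w=|W|$ matters. A \emph{triangle packing} of $G$ is
a set of edge-disjoint triangles of $G$. Its \emph{leave} is the spanning subgraph formed by the
uncovered edges, and it is a \emph{triangle decomposition} if it covers every edge. A graph is
\emph{divisible} if all its degrees are even and its number of edges is a multiple of $3$. Removing
the edges of a triangle preserves divisibility.

Suppose that $(U,\A)$ has order $u$ and leave $L$, and that $u+w$ is admissible. Then $L\vee K_w$ is
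divisible, all degrees in $L$ have the parity of $w$, and the embeddings of order $u+w$ correspond
to the triangle decompositions of $L\vee K_w$.

Besides textbook results, we use the following four theorems.

\begin{theorem}[\cite{Sc}; see also \cite{CoRo}]\label{maxPack}
The least number $\lambda(m)$ of edges in the leave of a triangle packing of $K_m$ is $0$, $4$,
$\frac m2$ or $\frac m2+1$ according as $m\equiv1,3$, $m\equiv5$, $m\equiv0,2$ or $m\equiv4\md6$.
When $m\equiv5\md6$ the four edges form a cycle.
\end{theorem}

\begin{theorem}[{\cite[Lemma 10]{GuHo}}]\label{codeg}
There is a constant $\beta>0$ such that a divisible graph of sufficiently large order $n$ has a
triangle decomposition if it has at least $(1-\beta)\binom n2$ edges and each of its edges is in at
least $n/10$ triangles.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.10]{Ke1}}]\label{robust}
There is an integer $h$ such that for each $\omega>0$ there is a $\delta>0$ with the following
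property. Let $G$ be a divisible graph of sufficiently large order $n$ in which any $h$ vertices
have at least $\omega n$ common neighbours. Suppose that every triangle of $G$ can be given a weight
in $[\frac{\omega}{n},\frac{1}{\omega n}]$ so that the total weight on each edge is within $\delta$
of $1$. Then $G$ has a triangle decomposition.
\end{theorem}

This is the triangle case of the cited theorem. Its extendability hypothesis follows from our
condition on common neighbours by embedding the vertices of an extension one at a time.

\begin{theorem}[{\cite[Theorem 7.8]{Ke2}, \cite[Theorem 3.2]{Ke3}}]\label{split}
There is a constant $\delta>0$ with the following property. Let $G$ be a graph of sufficiently large
order whose vertex set is partitioned into an independent set $X$ and a set $W$, where
$\frac12|W|\leq|X|\leq2|W|$. Suppose that each vertex of $X$ has even degree, at least
$(1-\delta)|W|$. Suppose also that each vertex of $W$ has equally many neighbours in $X$ and in $W$,
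and that this number is at least $(1-\delta)\max(|X|,|W|)$. Then $G$ has a triangle decomposition.
\end{theorem}

In the language of \cite{Ke3}, this is the case $H=K_3$ and $\mathcal{P}=(\{1\},\{2,3\})$. The parity
and balance conditions give $(H,\mathcal{P})$-divisibility, and the lower bounds on degrees make $G$
an $(O(\delta),h)$-typical $(H,\mathcal{P})$-blowup, for the constant $h$ of that paper, with both
densities close to $1$.

\begin{defn}
A partial Steiner triple system $(U,\A)$ of order $u$ is \emph{$w$-light} if $0\leq w<u$, $u+w$ is
admissible, and $|\A|<f(u,u+w)$. For such a system we always write $L$ for its leave,
$N(x)=N_L(x)$, $t=|\A|$, $f=f(u,u+w)$, and
$$k=u-w,\qquad r(x)=\tfrac12(\deg_L(x)-w).$$
Thus $k$ is odd, $r(x)$ is an integer, and $x$ lies in exactly $\frac{k-1}{2}-r(x)$ triples.
\end{defn}

\section{Preliminary Results}

In this section we show that the edges of $L\vee K_w$ at any small set of points of a $w$-light
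system can be covered by triangles. We begin by explaining where the function $f$ comes from. Let
$c(m)=\frac13(\binom m2+2\lambda(m))$.

\begin{lemma}\label{cover}
If $J$ is a set of $m\geq2$ points of a partial Steiner triple system with leave $L$, then at least
$c(m)-e(L[J])$ triples have two or more points in $J$.
\end{lemma}

\begin{proof}
Suppose that the triples contained in $J$ miss $p$ pairs of $J$, so $p\geq\lambda(m)$. There are
$\frac13(\binom m2-p)$ such triples, and $p-e(L[J])$ triples with exactly two points in $J$.
\end{proof}

Let $g(w)=\min(c(w+2),c(w+3)-1)$ for $w\neq3$, and let $g(3)=5$, which is one less than that
minimum. For $w\neq3$ we have
$$3g(w)=\begin{cases}
\binom{w+2}{2}, & \text{if $w\equiv1,5\md6$;}\\[2pt]
\binom{w+2}{2}+8, & \text{if $w\equiv3\md6$;}\\[2pt]
\binom{w+3}{2}-3, & \text{if $w\equiv0,4\md6$;}\\[2pt]
\binom{w+3}{2}+2, & \text{if $w\equiv2\md6$.}
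\end{cases}$$
Direct substitution gives the following facts about $f=f(u,u+w)$ for large $u$, where $k=u-w$.
\begin{itemize}
\item[(F1)] If $k\geq3$ then $f\leq\frac{k-3}{2}+g(w)$. For $k\geq7$ equality holds, except that $f$
is smaller by one when $k=9$ and $w\equiv2\md6$.
\item[(F2)] If $k\leq5$, or if $k=7$ and $w$ is even, then $3f=\binom{w+(k-1)/2}{2}+3$.
\item[(F3)] We have $6f\leq3u+w^2+2w+9$, and if $k\geq5$ then $6f\geq3u+w^2-9$.
\end{itemize}
Note that $k=7$ and $w\equiv2\md6$ cannot occur together, since $u+w=2w+k$ is admissible.

Let $a$ be a point of a $w$-light system with $k\geq3$. By (F1), at most $g(w)+r(a)-2$ triples avoid
$a$. So, for $w\geq4$,
\begin{equation}\label{budget}
\text{the triples avoiding $a$ cover at most }\ 3g(w)+3r(a)-6\leq\tbinom{w+3}{2}+3r(a)\ \text{ pairs.}
\end{equation}
This bounds the number of covered pairs that meet $N(a)$, because a triple through $a$ contains no
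point of $N(a)$.

Our first lemma treats a single point, and is needed for small $w$.

\begin{lemma}\label{onePoint}
If $a$ is a point of a $w$-light system with $w\geq1$ and $k\geq7$, then $L[N(a)]$ has a matching
that misses at most $w$ vertices.
\end{lemma}

\begin{proof}
Suppose not. By parity every matching misses at least $w+2$ vertices. By the Tutte--Berge formula we
can delete a set of $x\geq0$ vertices from $N(a)$ and partition the rest into $p=w+2+x$ parts of odd
size with no edges of $L$ between different parts. (Surplus components are merged into one part,
whose size is odd by parity.) The parts have $p+2y$ vertices in all, where $y=r(a)-1-x\geq0$. Let
$\sigma$ be the number of triples meeting at least two parts. None contains $a$, so
$t\geq\frac{k-3}{2}+\sigma-x-y$. We contradict (F1) by showing that $\sigma-x-y\geq g(w)$.

If $y=0$ and $x\leq1$, this follows from Lemma \ref{cover}. Otherwise, since at least
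$\binom p2+2y(p-1)$ pairs join different parts,
$$3(\sigma-x-y)\geq\tbinom{w+2}{2}+x(w-1)+\tbinom x2+y(2w+2x-1)\geq\tbinom{w+2}{2}+2w-1.$$
The last expression exceeds $3g(w)-3$ when $w\neq2$, and equals it when $w=2$. So we are done unless
$w=2$ and equality holds throughout. In that case $(x,y)$ is $(2,0)$ or $(0,1)$, and the $\sigma$
triples decompose $K_6$ or $K_{3,1,1,1}$. This is impossible, as both graphs have a vertex of
degree $5$.
\end{proof}

When several points are treated together they may compete for edges. The next lemma settles this
competition in the cases where there is no room to spare.

\begin{lemma}\label{tight}
Consider a $w$-light system with $w$ sufficiently large, and let $D$ be a set of $b$ points, where
$1\leq b\leq w/100$. Suppose that each $a\in D$ is assigned a set $I(a)\subseteq N(a)\setminus D$
such that $(|I(a)|,r(a))$ is $(w+2,1)$ or $(w+3,2)$, and that $|I(a)\cap I(a')|\geq0.95w$ for all
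$a,a'\in D$. Then the union of the graphs $L[I(a)]$, $a\in D$, has at least $b$ edges.
\end{lemma}

\begin{proof}
Suppose that the union has at most $b-1$ edges. We obtain the contradiction $t\geq f$, for which it
is enough to show that $3t>3f-3$. Note that $k\geq3$, as $L$ has a vertex of degree at least $w+2$.

Let $J=\bigcup_{a\in D}I(a)$ and fix $a\in D$. Each point of $J\setminus I(a)$ lies in some $I(a')$
and so is nonadjacent to at least $0.9w$ points of $I(a)$. Hence at least
$\binom{w+2}{2}-b+0.9w(|J|-w-2)$ covered pairs meet $I(a)$. By \eqref{budget} there are at most
$3g(w)$ such pairs. Therefore either $|J|=w+2$, or $|J|=w+3$ and $w$ is even. In particular, a triple
that meets $D$ has at most one point in $J$.

Let $\tau$ be the number of triples meeting $D$, and let $m=e(L[J])$. By Lemma \ref{cover} and by
counting pairs,
\begin{equation}\label{tBounds}
t\geq\tau+c(|J|)-m\qquad\text{and}\qquad 3t\geq3\tau+\tbinom{|J|}{2}-m.
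\end{equation}
If $b=1$, then $m=0$ and the first inequality gives $t\geq\frac{k-3}{2}+g(w)\geq f$. So let $b\geq2$.
Let $\kappa$ be the least number of triples through a point of $D$. Two points share at most one
triple, so
\begin{equation}\label{tauBounds}
\tau\geq2\kappa-1,\qquad 3\tau\geq b\kappa,\qquad 3\tau\geq3\kappa+(b-1)(\kappa-1).
\end{equation}
For the last inequality, take a point of $D$ in exactly $\kappa$ triples and note that each other
point of $D$ is in at least $\kappa-1$ triples avoiding it.

\smallskip
{\bf Case 1.} Suppose that $|J|=w+2$. Then $N(a)=J$ for all $a\in D$, $m\leq b-1$ and
$\kappa=\frac{k-3}{2}$. The triples meeting $D$ lie in the set $Y=U\setminus J$ of size $k-2$, and
they cover every pair of $Y$ that meets $D$. As $b\geq2$, we have $k\geq5$.

If $k=5$, then $\tau=1$ and $b\leq3$, so $3t\geq\binom{w+2}{2}+1>3f-3$ by \eqref{tBounds} and (F2).
We cannot have $k=7$, because in a system of order $5$ at most one point lies in two triples. If
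$k\geq11$, then $\kappa\geq4$ and \eqref{tauBounds} gives $\tau\geq\kappa+b-1$. Hence
$t\geq\kappa+c(w+2)\geq f$.

Now let $k=9$, so that $\kappa=3$ and $|Y|=7$. We have $\tau\geq5$ if $b=2$, $\tau\geq 3\cdot3-3=6$ if
$b\geq3$, and $\tau\geq7$ if $b\geq5$, since then at least $20$ pairs of $Y$ are covered. So if
$b\leq5$, then $\tau\geq\kappa+b-1$ and we finish as before. Suppose that $b\in\{6,7\}$. If $w$ is
odd, then $3t\geq\binom{w+2}{2}+15>3f-3$. If $w$ is even, then $b\neq7$: otherwise each point of $J$
would have seven neighbours in $Y$ and hence, having even degree, a neighbour in $J$, contrary to
$m\leq6$. So $b=6$ and $t\geq c(w+2)+2$, which equals $f$ by (F1).

\smallskip
{\bf Case 2.} Suppose that $|J|=w+3$ and $w$ is even. Let $i=\kappa-\frac{k-5}{2}\in\{0,1\}$. If
$i=0$, then $I(a)=J$ for some $a\in D$. If $i=1$, then two of the sets $I(a)$ are distinct
$(w+2)$-subsets of $J$, and together they contain all pairs of $J$ but one. In both cases
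$m\leq b-1+i$.

If $k\leq5$, then $3t\geq\binom{w+3}{2}-b>3f$ by (F2). So let $k\geq7$ and put
$K=\frac32(k-5)+\binom{w+3}{2}$. By (F1),
$$3f=\begin{cases}K,&\text{if $w\equiv0,4\md6$;}\\ K+2,&\text{if $w\equiv2\md6$ and $k=9$;}\\
K+5,&\text{if $w\equiv2\md6$ and $k\geq11$.}\end{cases}$$
From \eqref{tBounds} and \eqref{tauBounds} we get $3t\geq K+(b-1)(\kappa-2)$. This settles the first
two possibilities when $\kappa\geq2$. If $\kappa=1$, then $k=7$, $i=0$ and $3f=K$, and $3\tau\geq b$
gives $3t\geq\binom{w+3}{2}+1=K-2$, which suffices. In the third possibility $\kappa\geq3$, and we
need $3t\geq K+3$. For $b\geq4$ this follows from the bound just obtained. For $b\leq3$ it follows
from \eqref{tBounds}, because $\tau\geq2\kappa-1\geq\kappa+2$ and $m\leq3$.
\end{proof}

\begin{lemma}\label{local}
There is a constant $\eta\in(0,\frac1{100}]$ such that the following holds for every $w$-light
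system with $w$ sufficiently large. If $B$ is a set of at most $\eta w$ points, each of degree
greater than $w$ in $L$, then $L$ has a triangle packing $\Q$, all of whose triangles meet $B$, in
whose leave each point of $B$ has degree at most $w$. If $e(L)\leq\eta w^2$, we may also require
that $\Q$ covers every edge of $L[B]$ and has no triangle inside $B$.
\end{lemma}

\begin{proof}
We take a sufficiently small constant $\mu>0$, then $\eta$ sufficiently small in terms of $\mu$, and
then $w$ sufficiently large. The constants implicit in $O(\cdot)$ are absolute. Call $a\in B$
\emph{critical} if $e(L[N(a)])\leq\mu w^2$. We deal with the critical points first, if there are
any.

\smallskip
{\bf Step 1: the critical points.} For critical $a$, \eqref{budget} gives
$\binom{w+2r(a)}{2}-\mu w^2\leq\binom{w+3}{2}+3r(a)$, whence $r(a)\leq\mu w$. Fix a critical point
$a_0$ and let $S=N(a_0)$. At least $\binom w2-\mu w^2$ pairs inside $S$ are covered, so by
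\eqref{budget} the triples avoiding $a_0$ cover only $O(\mu w^2)$ pairs not inside $S$. For any
critical $a$, the triples through $a_0$ cover $O(w)$ pairs inside $N(a)$, and at most $\mu w^2$ pairs
inside $N(a)$ are uncovered. So only $O(\mu w^2)$ pairs of $N(a)$ are not inside $S$. As both sets
have size $w+O(\mu w)$, we conclude that
\begin{equation}\label{close}
|N(a)\setminus S|+|S\setminus N(a)|=O(\mu w).
\end{equation}

Let $Z$ be the set of points with at least $w/20$ neighbours in $S$. Then $|Z\cap S|\leq40\mu w$, and
$Z$ contains every critical point. For critical $a$ put
$$I(a)=N(a)\setminus Z,\qquad z(a)=|N(a)\cap Z|,\qquad\rho(a)=r(a)-z(a).$$
Then $|I(a)|=w+2\rho(a)+z(a)$. By \eqref{close}, $z(a)=O(\mu w)$ and $\Delta(L[I(a)])\leq w/18$.

We claim that there are edge-disjoint matchings $M_a$ in $L[I(a)]$ with $\rho(a)$ edges, one for
each critical $a$ with $\rho(a)\geq1$. If such a point has $|I(a)|\leq w+3$, then $\rho(a)=1$ and
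$z(a)\leq1$. Every nonempty set of these points satisfies the hypotheses of Lemma \ref{tight}, so by
Hall's theorem we can choose distinct edges for them. We take the other points in nondecreasing
order of $\rho(a)$. For each of them $|I(a)|\geq w+4$, so $\rho(a)\leq2(|I(a)|-w-3)$, and
\eqref{budget} gives
$$e(L[I(a)])\geq(|I(a)|-w-3)w-3\mu w\geq\tfrac14\rho(a)w.$$
At most $\eta\rho(a)w$ of these edges are in earlier matchings, and a matching with fewer than
$\rho(a)$ edges meets at most $\frac19\rho(a)w$ of them. So $M_a$ can be chosen greedily, proving the
claim.

Put the triangle $axy$ in $\Q$ for each $xy\in M_a$. Next, for each edge $az$ of $L$ with $a$
critical and $z\in Z$, add one triangle $azx$ with $x\notin Z$. This too can be done greedily: $a$
and $z$ have at least $w/20-O(\mu w)$ common neighbours outside $Z$, and each point of $Z$ is only
ever in $O(\mu w)$ chosen triangles. Each critical $a$ is now in $z(a)+\max(\rho(a),0)\geq r(a)$
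triangles, so its degree in the leave is at most $w$. We have used $O(\mu w|B|)$ triangles. If
$e(L)\leq\eta w^2$, then every point of $B$ is critical and $\Q$ has all the stated properties.

\smallskip
{\bf Step 2: the remaining points.} We take these in nondecreasing order of $r(a)$, adding at most
$r(a)$ triangles through $a$ to bring its degree down to at most $w$. Consider the turn of $a$, and
let $r=r(a)$. So far $O(\mu w|B|)+r|B|$ triangles have been chosen. Each contains an earlier point of
$B$, so the number $j$ that contain $a$ is at most $|B|$. We may assume that $j<r$. Let $H$ be the
graph induced on the neighbourhood of $a$ in the current leave, so that $H$ has $w+2(r-j)$ vertices.
It suffices to find a matching in $H$ with $r-j$ edges. Suppose that a maximum matching $M$ has fewer.

If $r\leq\mu w/10$, then $e(H)\geq\mu w^2-O(\eta w^2)$ because $a$ is not critical. But every edge of
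$H$ meets $M$, so $e(H)\leq2r\cdot2w\leq0.4\mu w^2$, a contradiction.

If $r>\mu w/10$, then $j\leq r/2$ and $O(\eta rw)$ triangles have been chosen. The set $Y$ of
vertices of $H$ missed by $M$ is independent, and $|Y|\geq w+2$. As $M$ has no augmenting path of
length three, the two ends of an edge of $M$ send at most $|Y|$ edges to $Y$. So the number of
nonadjacent pairs in $H$ is at least
$$\tbinom{|Y|}{2}+|M||Y|=\tfrac12|Y|\big(w+2(r-j)-1\big)\geq\tfrac12w^2+\tfrac12rw.$$
By \eqref{budget} this number is at most $\binom{w+3}{2}+3r+O(\eta rw)$, again a contradiction.
\end{proof}

We fix this value of $\eta$ from now on. Once the degrees in $B$ are at most $w$, the remaining edges
at $B$ are easily covered.

\begin{lemma}\label{isolate}
Let $L'$ be a graph, let $|W|=w$, and let $B$ be a set of at most $w/10$ vertices of $L'$ whose
degrees in $L'$ are at most $w$ and have the parity of $w$. Then $L'\vee K_W$ has a triangle packing
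that covers every edge meeting $B$ and in which each triangle meets both $B$ and $W$.
\end{lemma}

\begin{proof}
We treat the vertices $a\in B$ in turn. Let $P$ and $P'$ be the current sets of neighbours of $a$ in
$V(L')$ and in $W$. Each earlier triangle through $a$ consists of $a$, an earlier vertex of $B$ and a
vertex of $W$. So $|P'|\geq0.9w$, and $|P'|-|P|$ is even and nonnegative. Each earlier vertex of $B$
has removed only a matching from $P\cup P'$, so each vertex has lost at most $w/10$ edges there. We
need a perfect matching on $P\cup P'$ with no edge inside $P$. If $|P|\leq w/2$, match $P$ into $P'$
greedily and apply Dirac's theorem to the at least $0.4w$ vertices left. Otherwise, greedily match
vertices within $P'$ until $|P|$ of them remain, and match these to $P$ by Hall's theorem.
\end{proof}

\begin{corollary}\label{GB}
Consider a $w$-light system with $w$ sufficiently large, and let $B$ be any set of at most $\eta w$
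points. Then there is a divisible graph $G_B$, obtained from $L\vee K_w$ by deleting the vertices of
$B$ and at most $|B|$ further edges at each other vertex, such that if $G_B$ has a triangle
decomposition then so does $L\vee K_w$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{local} to the points of $B$ of degree greater than $w$, and then apply Lemma
\ref{isolate} to the leave. Remove all the triangles obtained, and delete $B$. Every removed triangle
meets $B$, and a vertex outside $B$ shares at most one triangle with each point of $B$.
\end{proof}

\section{Construction}

We now construct the embeddings in the two main ranges. When $w/u$ is bounded away from $0$ and $1$
we use Theorem \ref{robust} (see Lemma \ref{middle}). When $w/u$ is close to $1$ and $L$ is sparse we
use Theorem \ref{split} (see Lemmas \ref{sparse} and \ref{count}).

Given nonnegative weights $\psi$ on the triangles of a graph $L$, we write
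$\ell(xy)=1-\sum_z\psi(xyz)$ for the uncovered part of an edge $xy$, and
$\ell(x)=\sum_{y\in N_L(x)}\ell(xy)$. We also put $m(x)=2e(L[N_L(x)])$.

\begin{lemma}\label{frac}
Let $0<\eps\leq\frac12$, let $u$ be sufficiently large, and let $\eps u\leq s\leq(1-\eps)u$. If $L$
is a graph of order $u$ with $2e(L)\geq u^2-s^2$, then its triangles can be given weights in
$[0,\frac1{2s}]$ so that
\begin{itemize}
\item[\rm(i)] $\ell(xy)\geq\frac{s}{4u}$ for every edge $xy$;
\item[\rm(ii)] $\ell(x)\leq s$ for every vertex $x$; and
\item[\rm(iii)] $\sum_x\ell(x)\geq s(u-s)+\frac17\eps^4u^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $d(x)=\deg_L(x)$. For sets $P,P'$ of vertices, let $\nu(P,P')$ be the number of ordered pairs
in $P\times P'$ that are not edges, including pairs $(x,x)$. With $U=V(L)$, the hypothesis says that
$\nu(U,U)=\sum_z(u-d(z))\leq s^2$. In particular $m(x)\geq d(x)^2-s^2$.

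Let $\bar\alpha(x)=1/(\max(d(x),s)+s)$. For each function $\alpha$ on $U$ with
$0\leq\alpha\leq\bar\alpha$, consider the weights
$$\psi(xyz)=\max(\alpha(x),\alpha(y),\alpha(z)).$$
We first show that (i) holds for every such $\alpha$. Given an edge $xy$, let
$d=\max(\min(d(x),d(y)),s)$. The edge is in at most $d$ triangles, and each of them satisfies
$$\psi(xyz)\leq\max\Big(\frac1{d+s},\bar\alpha(z)\Big)\leq\frac{1}{d+s}+\frac{u-d(z)}{2s(d+s)}.$$
Summing over $z$ gives at most $(d+\frac s2)/(d+s)\leq1-\frac{s}{4u}$, as required.

Next, if $\alpha(x)=\bar\alpha(x)$ then $\ell(x)\leq s$. This is trivial if $d(x)\leq s$, and
otherwise
$$\ell(x)\leq d(x)-\bar\alpha(x)m(x)\leq d(x)-\frac{d(x)^2-s^2}{d(x)+s}=s.$$
Consider the continuous map that replaces each $\alpha(x)$ by the point of $[0,\bar\alpha(x)]$ nearest
to $\alpha(x)+\ell(x)-s$. By Brouwer's theorem it has a fixed point, which we take as $\alpha$. If
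$\ell(x)>s$ then $\alpha(x)=\bar\alpha(x)$, which we have just excluded, so (ii) holds. Also,
$\ell(x)=s$ for all $x$ in the set $X=\{x:\alpha(x)>0\}$.

Let $Y=U\setminus X$ and $y=|Y|$. To prove (iii) we must bound
$$\Lambda=\sum_{x\in U}\ell(x)-s(u-s)=\sum_{x\in Y}\ell(x)-s(y-s).$$
By (i),
$$\Lambda\geq\frac{s}{4u}(yu-s^2)-s(y-s)=\frac{s^2(u-s)}{4u}-\frac34s(y-s).$$
If $y-s\leq\eps^2u/6$, this is at least $\eps^3u^2/8$ and we are done. So assume that
$y-s>\eps^2u/6$.

List $X$ in nondecreasing order of degree. Every triangle of positive weight meets $X$, and its
weight is at most $1/(d(x)+s)$, where $x$ is its first vertex in $X$. Fix $x\in X$, and suppose that
$q$ vertices of $X$ precede it and $p$ follow it, so $y+p+q+1=u$. Let $d_0$, $d_-$ and $d_+$ be the
numbers of neighbours of $x$ in $Y$, before $x$ and after $x$. Among the triangles whose first vertex
in $X$ is $x$, at most $d_0^2/2$ have two vertices in $Y$ and at most $d_0d_+$ have one. Together they
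reduce $\sum_{z\in Y}\ell(z)$ by at most
$$\frac{2d_0(d_0+d_+)}{d_0+d_++d_-+s}\leq\frac{2y(y+p)}{y+p+d_-+s}\leq\frac{2y(y+p)}{u+s}+2(q+1-d_-).$$
The first inequality holds because the left side increases with $d_0$ and $d_+$. The second holds
because the derivative of the middle term with respect to $d_-$ is at least $-2$. As $x$ ranges over
$X$, the numbers $2(y+p)$ sum to at most $u^2-y^2$, and the numbers $2(q+1-d_-)$ sum to
$\nu(X,X)+|X|$. Since $\sum_{z\in Y}d(z)=yu-\nu(Y,U)$ and $\nu(Y,U)+\nu(X,X)\leq s^2$, we obtain
$$\Lambda\geq yu-s^2-u-\frac{y(u^2-y^2)}{u+s}-s(y-s)=\frac{y(y^2-s^2)}{u+s}-u\geq\frac{\eps^4u^2}{6}-u.$$
This proves (iii).
\end{proof}

To apply Theorem \ref{robust} we need some slack in (ii). With $L$ and $s$ as above, the vertices at
which we cannot create it are those of
$$B_\gamma=\{x: \deg_L(x)\geq s-\gamma u\text{ and }m(x)\leq\gamma u^2\},$$
for a small constant $\gamma$. The next lemma shows that they are either absent or very rare.

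\begin{lemma}\label{gap}
Under the hypotheses of Lemma \ref{frac}, let $0<\gamma_1\leq\gamma_2=\eps^2/10$. If $B_{\gamma_1}$ is
nonempty, then $|B_{\gamma_2}|\leq8\gamma_1u/\eps$.
\end{lemma}

\begin{proof}
We keep the notation $\nu$. If $x\in B_\gamma$ and $N=N_L(x)$, then
$$s^2\geq\nu(N,N)\geq|N|^2-\gamma u^2\geq s^2-3\gamma u^2.$$
Let $S$ be the neighbourhood of a vertex of $B_{\gamma_1}$. At most $3\gamma_1u^2$ of the pairs counted
by $\nu(U,U)$ lie outside $S\times S$. So for $x\in B_{\gamma_2}$ we have
$|N_L(x)\cap S|^2\geq s^2-6\gamma_2u^2$, and hence $|N_L(x)\cap S|\geq\eps u/2$. Also
$|N_L(x)|^2\leq s^2+\gamma_2u^2$, and hence $u-|N_L(x)|\geq\eps u/2$. The first bound and
$2e(L[S])\leq\gamma_1u^2$ give $|B_{\gamma_2}\cap S|\leq2\gamma_1u/\eps$. The second gives
$|B_{\gamma_2}\setminus S|\leq6\gamma_1u/\eps$.
\end{proof}

\begin{lemma}\label{middle}
Let $\eps>0$. If $u$ is sufficiently large and $\eps u\leq w\leq(1-\eps)u$, then every $w$-light
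system of order $u$ has an embedding of order $u+w$.
\end{lemma}

\begin{proof}
After halving $\eps$ we may assume that $\eps u\leq w\leq(1-2\eps)u$. Let $s=w+4/\eps$. By (F3),
$u^2-2e(L)=6t+u\leq w^2+8u\leq s^2$, so Lemmas \ref{frac} and \ref{gap} apply. Take the weights from
Lemma \ref{frac} and add $\theta/u$ to the weight of every triangle of $L$, where $\theta=\eps^4/14$.
This decreases each $\ell(xy)$ by at most $\theta$, and each $\ell(x)$ by $\theta m(x)/u$. Since
$s-w$ is bounded, for any fixed $\gamma\in(0,1)$ and large $u$ the new weights satisfy
$$\ell(xy)\geq\eps/8,\qquad\sum_{x\in U}\ell(x)\geq w(u-w)+\tfrac12\theta u^2,\qquad
\ell(x)\leq w-\tfrac12\theta\gamma u\ \text{ for }x\notin B_\gamma.$$
Extend them to the triangles of $G=L\vee K_W$, where $|W|=w$, by setting
$$\psi(xyz)=\frac{\ell(xy)}{w},\qquad\psi(xzz')=\frac{w-\ell(x)}{w^2},\qquad
\psi(zz'z'')=\frac{\sum_{x\in U}\ell(x)-w(u-w)}{w^3}$$
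for $x,y\in U$ and $z,z',z''\in W$. The total weight is $1$ on an edge $xy$, it is
$1-(w-\ell(x))/w^2$ on an edge $xz$, and it is $1-2\psi(zz'z'')$ on an edge $zz'$. Every weight has
absolute value at most $1/(\eps^3u)$, so all these totals are $1+o(1)$. Every triangle avoiding
$B_\gamma$ has weight at least $\theta\gamma/(2u)$.

Suppose that $|B_\gamma|\leq\zeta u$, where $\zeta\leq\eta\eps$, and form $G_B$ from Corollary
\ref{GB} with $B=B_\gamma$. Its order $n$ is between $u$ and $2u$, so its triangles have weights in
$[\frac\omega n,\frac1{\omega n}]$ with $\omega=\theta\gamma/2$. An edge of $G_B$ is in at most $3|B|$
triangles of $G$ that are not in $G_B$, so the total weight on it in $G_B$ is within
$3\zeta/\eps^3+o(1)$ of $1$. Any $h$ vertices of $G_B$ have at least $w-h\zeta u-h$ common neighbours
in $W$. Hence there is a constant $\zeta(\gamma)>0$, depending only on $\gamma$ and $\eps$, such that
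Theorem \ref{robust} decomposes $G_B$, and hence $G$, whenever $|B_\gamma|\leq\zeta(\gamma)u$.

Let $\gamma_2=\eps^2/10$ and $\gamma_1=\min(\gamma_2,\eps\zeta(\gamma_2)/8)$. If $B_{\gamma_1}$ is empty
we use $\gamma=\gamma_1$. Otherwise Lemma \ref{gap} allows us to use $\gamma=\gamma_2$.
\end{proof}

We turn to the case where $w$ is close to $u$. The next proof balances a packing by exchanging two
vertices along alternating paths, a standard device in this area (see \cite{AnHiMe,BrHo,HoSmall}).

\begin{lemma}\label{sparse}
Let $\eps>0$ be sufficiently small and then $u$ sufficiently large. Let $L'$ be a graph of order $u$
and let $(1-\eps)u\leq w<u$. If $L'\vee K_w$ is divisible, $\Delta(L')\leq w$, and
$\frac12w(u-w+1)\leq e(L')\leq3\eps u^2$, then $L'\vee K_w$ has a triangle decomposition.
\end{lemma}

\begin{proof}
Let $U=V(L')$ and $|W|=w$. Let $B$ be the set of vertices of degree at least $\sqrt\eps u$ in $L'$, so
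$|B|\leq6\sqrt\eps u$. Start with the packing of $L'\vee K_W$ given by Lemma \ref{isolate}. Cover each
remaining edge of $L'$ by a triangle with its third vertex in $W$. This can be done greedily, because
a vertex $x\in U\setminus B$ uses only one edge to $W$ for each of its edges in $L'$, and so uses at
most $\sqrt\eps u$ of them in all. Divisibility implies that $j=\frac13(e(L')-\frac12w(u-w+1))$ is an
integer, and $0\leq j\leq\eps u^2$. Add $j$ triangles inside $W$. Only $O(\sqrt\eps u^2)$ edges of
$K_W$ are ever covered, so Mantel's theorem lets us choose these greedily as well.

For $z\in W$, let $d(z)$ be the degree of $z$ in the leave of the packing, and let $D(z)$ be its
number of neighbours in $U$ minus its number of neighbours in $W$, again in the leave. Both numbers
are even. A triangle with exactly one vertex in $U$ has no effect on $\sum_zD(z)$, so
$$\sum_{z\in W}D(z)=uw-w(w-1)-2e(L')+6j=0.$$
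Consider all packings that cover $L'$, have as many triangles as ours, and leave each vertex of $U$
with the same degree as ours does. They all leave the same numbers of edges inside $W$ and between $U$
and $W$, so they all have $\sum_z D(z)=0$. Choose one that minimises $\sum_zD(z)^2$ and, subject to
this, minimises $\sum_zd(z)^2$.

Fix distinct $y,z\in W$. On the other vertices, draw a red edge $pq$ for each triangle $ypq$ of the
packing and a blue edge $pq$ for each triangle $zpq$. The nontrivial components are alternating paths
and cycles, and the ends of the paths are the vertices $p$ for which exactly one of $py$ and $pz$ is
covered. Exchanging the colours on any set of paths gives another packing of the kind considered, and
changes $D$ and $d$ only at $y$ and $z$. An exchange on one path $P$ transfers an amount $\delta_P$
from $D(y)$ to $D(z)$ and an amount $\sigma_P$ from $d(y)$ to $d(z)$. Each end of $P$ contributes
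$\pm1$ to these amounts, so $\delta_P,\sigma_P\in\{-2,0,2\}$. Moreover
$$\sum_P\delta_P=D(y)-D(z)\qquad\text{and}\qquad\sum_P\sigma_P=d(y)-d(z).$$

If $D$ is not identically zero, choose $y$ and $z$ with $D(y)\geq2$ and $D(z)\leq-2$. An exchange on a
path with $\delta_P=2$ then contradicts minimality. So $D$ is identically zero. For any $y$ and $z$ we
can therefore group the paths into singletons and pairs so that $\delta_P$ sums to zero on each group.
If $d(y)-d(z)>4$, then on some group $\sigma_P$ sums to $2$ or $4$, and an exchange on that group
contradicts minimality. So the values of $d$ differ by at most $4$.

It follows that, in the leave, each vertex of $W$ has equally many neighbours in $U$ and in $W$, and
this number is $w-O(\sqrt\eps u)$. The vertices of $B$ are isolated. The set $U\setminus B$ is
independent, and its vertices have even degree at least $w-\sqrt\eps u$. Theorem \ref{split} completes
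the decomposition.
\end{proof}

\begin{lemma}\label{count}
Consider a $w$-light system with $w$ sufficiently large, and suppose that at most $\eta w$ points have
degree greater than $w$ in $L$. Then $L$ has a triangle packing whose leave $L'$ satisfies
$\Delta(L')\leq w$ and $e(L')\geq\frac12w(k+1)$.
\end{lemma}

\begin{proof}
Let $B$ be the set of points of degree greater than $w$, and put $j=|B|$, $R=\frac{k-1}{2}$ and
$E=e(L)-(R+1)w$. We need a packing $\Q$ whose leave has maximum degree at most $w$ and for which
$3|\Q|\leq E$.

Take the packing from Lemma \ref{local} and discard triangles for as long as the degree condition
persists. Every remaining triangle contains a point $a\in B$ that lies in exactly $r(a)\leq R$
triangles, so $3|\Q|\leq3jR\leq kw/20$. We are therefore done if $E\geq kw/20$. This holds when
$k\geq9$, since (F1) gives $e(L)=\binom u2-3t\geq(k-3)w$. It also holds when $k=7$ and $w$ is odd,
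since then (F1) gives $e(L)\geq5w$.

So we may assume that $E<kw/20$ and that (F2) applies. Then $R\leq3$ and
$$E\geq\tbinom{w+2R+1}{2}-\tbinom{w+R}{2}-(R+1)w=3\tbinom{R+1}{2}.$$
Also $j\leq R+1$, since $R+2$ points of $B$ would give $E\geq w-10$. As $e(L)\leq5w$, the last part of
Lemma \ref{local} gives a packing in which exactly $e(L[B])$ triangles have two points in $B$ and all
others have one. Discard triangles of the second kind for as long as the degree condition persists.
Let $a\in B$ have degree $d_a$ in $L[B]$. Then $a$ is in at most $\max(r(a)-d_a,0)$ triangles of the
second kind. Since $a$ has $j-1-d_a$ nonneighbours in $B$, we have $r(a)\leq R-\frac12(j-1-d_a)$.
Together with $d_a\leq j-1\leq R$, this shows that $\max(r(a)-d_a,0)\leq R-\frac12(j-1+d_a)$. Summing
over $B$,
$$|\Q|\leq e(L[B])+jR-\tbinom j2-e(L[B])\leq\tbinom{R+1}{2}\leq\tfrac13E.\qedhere$$
\end{proof}

\section{Main Result}

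We now assemble the embeddings, and then give the examples which show that $f(u,v)$ cannot be
increased.

\begin{proof}[\bf Proof of Theorem \ref{Main}]
The second assertion is Lemma \ref{noEmbed} below. For the first, let $\eps>0$ be small in terms of
$\eta$ and $\beta$, and small enough for Lemma \ref{sparse}. Let $u$ be large, let $w=v-u$, and let
$(U,\A)$ be $w$-light. The case $w=0$ is \cite[Theorem 1]{GuHo}, and the case
$\eps u\leq w\leq(1-\eps)u$ is Lemma \ref{middle}. Three cases remain.

\smallskip
{\bf Case 1.} Suppose that $1\leq w\leq\sqrt u$. By (F3), $t\leq(\frac23+o(1))u$. Let $a$ be a point
in the largest number of triples. Take the matching given by Lemma \ref{onePoint}, match the vertices
it misses to new points, and pair off the other new points. This gives a perfect matching on the
neighbourhood of $a$ in $L\vee K_w$, and hence triangles covering all the edges at $a$. Remove them
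and delete $a$. We obtain a divisible graph $G$ of order $n=(1+o(1))u$ with $O(u)$ nonadjacent pairs.

For distinct vertices $x,y$ of $G$, the numbers of triples of $\A$ through $a$, $x$ and $y$ sum to at
most $t+3$. By the choice of $a$, the numbers for $x$ and $y$ sum to at most $\frac23(t+3)$. So $x$ and
$y$ have at least $n-\frac43(t+3)-4\geq n/10$ common neighbours in $G$, and Theorem \ref{codeg}
applies.

\smallskip
{\bf Case 2.} Suppose that $\sqrt u<w<\eps u$. By (F3), $t\leq w^2$. Let $B$ be the set of points in
at least $u/10$ triples, so $|B|\leq30t/u\leq30\eps w\leq\eta w$. The graph $G_B$ of Corollary
\ref{GB} has order at least $u$ and has $O(\eps^2u^2)$ nonadjacent pairs. Each of its vertices is
nonadjacent to at most $u/5+|B|$ others. Again Theorem \ref{codeg} applies.

\smallskip
{\bf Case 3.} Suppose that $w>(1-\eps)u$, and let $j=\lceil\eps u\rceil$. If $6t\leq(w-j)^2$, add $j$
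points to $U$ without adding any triples. By (F3) the resulting system of order $u+j$ is
$(w-j)$-light, and Lemma \ref{middle} gives it an embedding of order $v$. Otherwise
$2e(L)\leq u^2-(w-j)^2\leq6\eps u^2$. Then at most $6\eps u^2/w\leq\eta w$ points have degree greater
than $w$, so we may apply Lemma \ref{count}. The resulting leave satisfies the hypotheses of Lemma
\ref{sparse}, and the two lemmas together give a triangle decomposition of $L\vee K_w$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{Cor}]
By Theorem \ref{Lindner} we may assume that $v\leq2u-1$. Let $w=v-u$, so $w\geq4$. By (F2) and (F3),
$6f(u,v)\geq3u+(w-2)^2-1$. The hypothesis on $v$ makes this greater than $6t$, so Theorem \ref{Main}
applies.
\end{proof}

In the next lemma, Case 1 is the counting obstruction of \cite{Br}, and Case 2 refines constructions
from \cite{HoFew} and \cite{GuHo}.

\begin{lemma}\label{noEmbed}
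If $u$ is sufficiently large and $v$ is admissible with $u\leq v\leq2u-1$, then some partial Steiner
triple system of order $u$ with $f(u,v)$ triples has no embedding of order $v$.
\end{lemma}

\begin{proof}
Let $U$ be a set of $u$ points, $w=v-u$ and $k=u-w$.

\smallskip
{\bf Case 1.} Suppose that $k\leq5$. Let $n=\frac{v-1}{2}$, so that $3f(u,v)=\binom n2+3$. By Theorem
\ref{maxPack} we can place $f(u,v)$ triples inside a set $S\subseteq U$ of size $n+1$. They leave
$n-3$ pairs of $S$ uncovered. In an embedding of order $v$, a triple meeting both $S$ and its
complement covers two of the $n(n+1)$ pairs between these sets. It also covers one of the
$n-3+\binom n2$ available pairs inside them. This is impossible, because
$2(n-3+\binom n2)<n(n+1)$.

\smallskip
{\bf Case 2.} Suppose that $k\geq7$, and that we do not have both $k=9$ and $w\equiv2\md6$. Let $x=2$
if $w=3$, let $x=1$ if $w\equiv0,4\md6$, and let $x=0$ otherwise. With $m=w+2+x$ we have
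$c(m)-x=g(w)$. Choose an $m$-set $I\subseteq U$ and a point $a\in U\setminus I$. We first cover all
pairs of $I$ by $c(m)$ triples that avoid $a$ and each have at least two points in $I$. Below,
$z_0,z_1,z_2$ are distinct points outside $I\cup\{a\}$, which exist in the cases where they are used.
\begin{itemize}
\item If $m\equiv1,3\md6$, use a Steiner triple system on $I$.
\item If $m\equiv5\md6$, take a packing on $I$ whose leave is a cycle $(p_1,p_2,p_3,p_4)$, and add the
triples $z_1p_1p_2$, $z_1p_3p_4$, $z_2p_2p_3$ and $z_2p_4p_1$.
\item If $m\equiv4\md6$, take a packing on $I\cup\{z_0\}$ whose leave is a cycle $(z_0,p_1,p_2,p_3)$,
and add the triples $z_1p_1p_2$ and $z_2p_2p_3$.
\end{itemize}
Now choose a set $X$ of $x$ points outside $I\cup\{a\}$. Split the $k-3-2x$ points outside
$I\cup X\cup\{a\}$ into pairs, and add the triple formed by $a$ and each pair. The system has
$\frac{k-3}{2}+g(w)=f(u,v)$ triples. In an embedding of order $v$, the triples through $a$ would pair
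the $w+x+2$ points of $I$ with distinct points that are new or lie in $X$. There are only $w+x$ such
points.

\smallskip
{\bf Case 3.} Suppose that $k=9$ and $w\equiv2\md6$. Choose a set $I$ of $w+2$ points, and place a
Steiner triple system of order $7$ on $U\setminus I$. Choose $z_0\in U\setminus I$, take a packing on
$I\cup\{z_0\}$ whose leave is a $4$-cycle through $z_0$, and add all of its triples except for three
that contain $z_0$. The total number of triples is $7+\frac13(\binom{w+3}{2}-4)-3=f(u,v)$, and exactly
five pairs of $I$ are uncovered. Each of the six points outside $I\cup\{z_0\}$ has neighbourhood $I$
in the leave. Since $|I|>w$, in an embedding of order $v$ each of these six points would form a triple
with an uncovered pair of $I$. This is impossible.
\end{proof}

By Theorem \ref{Lindner}, Corollary \ref{Cor} holds for every $u$ if the constant $4$ is replaced by
a larger absolute constant. Our methods give no useful value for that constant, and we end by asking
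whether any increase is needed.

\begin{question}
Does Corollary \ref{Cor} hold without the assumption that $u\geq u_0$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AnHiMe} L.D. Andersen, A.J.W. Hilton and E. Mendelsohn, Embedding partial Steiner triple
systems, Proc. London Math. Soc. {\bf 41} (1980), 557--576.

\bibitem{Br} D. Bryant, A conjecture on small embeddings of partial Steiner triple systems, J. Combin.
Des. {\bf 10} (2002), 313--321.

\bibitem{BrGuHo} D. Bryant, A. De Vas Gunasekara and D. Horsley, On determining when small embeddings
of partial Steiner triple systems exist, J. Combin. Des. {\bf 28} (2020); arXiv:1911.02196.

\bibitem{BrHo} D. Bryant and D. Horsley, A proof of Lindner's conjecture on embeddings of partial
Steiner triple systems, J. Combin. Des. {\bf 17} (2009), 63--89.

\bibitem{Co} C.J. Colbourn, Embedding partial Steiner triple systems is NP-complete, J. Combin. Theory
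Ser. A {\bf 35} (1983), 100--105.

\bibitem{CoRo} C.J. Colbourn and A. Rosa, Triple Systems, Clarendon Press, Oxford (1999).

\bibitem{GuHo} A. De Vas Gunasekara and D. Horsley, An Evans-style result for block designs, SIAM J.
Discrete Math. {\bf 36} (2022); numbering as in arXiv:2006.00898.

\bibitem{DePo} M. Delcourt and L. Postle, A proof of Nash-Williams' conjecture, arXiv:2606.11178.

\bibitem{HoFew} D. Horsley, Embedding partial Steiner triple systems with few triples, SIAM J.
Discrete Math. {\bf 28} (2014); arXiv:1402.2739.

\bibitem{HoSmall} D. Horsley, Small embeddings of partial Steiner triple systems, J. Combin. Des.
{\bf 22} (2014), 343--365.

\bibitem{Ke1} P. Keevash, The existence of designs, arXiv:1401.3665 (2024 version).

\bibitem{Ke2} P. Keevash, The existence of designs II, arXiv:1802.05900.

\bibitem{Ke3} P. Keevash, Coloured and directed designs, in Building Bridges II, Springer (2019);
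numbering as in arXiv:1807.05770.

\bibitem{Ki} T.P. Kirkman, On a problem in combinations, Cambridge and Dublin Math. J. {\bf 2} (1847),
191--204.

\bibitem{NSW} R. Nenadov, B. Sudakov and A.Z. Wagner, Completion and deficiency problems, J. Combin.
Theory Ser. B {\bf 145} (2020), 214--240.

\bibitem{Sc} J. Sch\"onheim, On maximal systems of $k$-tuples, Studia Sci. Math. Hungar. {\bf 1}
(1966), 363--368.

\end{thebibliography}
\end{document}
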